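# A short proof of the universal approximation theorem for signatures of càdlàg rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Primavera and Svaluto-Ferro proved that a Skorokhod-continuous functional of a stopped càdlàg rough path can be approximated by one linear functional of the time-extended signature, uniformly in time and on compact sets of bounded $p$-variation, for $1\le p<3$. We give a short proof from the definition of the signature. It uses no rough or Young integration, no differential equations and no continuity of the signature map. It also shows that the uniform $p$-variation bound is unnecessary, and it works for every $p\ge1$.

## 1. Known results and what is new

Uniform-in-time approximation by signatures of continuous rough paths goes back to Kalsi, Lyons and Perez Arribas [KLP]; see also [BHRS]. For paths with jumps, the result is Theorem 3.13 of Cuchiero, Primavera and Svaluto-Ferro [CPS], which we cite in the numbering of the arXiv version. Later work treats weighted spaces [CST], approximation of vertical derivatives [CGP], non-geometric rough paths [CKP] and infinite-dimensional rough paths [CKM]. For the Skorokhod-space theorem itself, the simplest earlier proof that I know is the original one.

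That proof applies the Stone–Weierstrass theorem to the algebra of all signature coordinates. It therefore needs these coordinates to be continuous in the path. This is a substantial theorem, and it is the reason for the $p$-variation bound.

We apply Stone–Weierstrass only to the algebra generated by the endpoint $Y_1$ and the moments $\int_0^1u^kY_u\,du$ of a path $Y$. Their continuity is elementary. The signature enters afterwards, through an exact identity that rewrites the approximating polynomial. The two proofs compare as follows.

| Task | Proof in [CPS] | Proof here |
|---|---|---|
| Continuity of the approximants | Stability of Marcus rough differential equations [CF] | Dominated convergence |
| Time integrals of the signature | Marcus equation and consistency of rough and Young integrals | Lemma 1, from the definition |
| Compactness of stopped paths | Skorokhod compactness criterion, then an analysis of the closure | Lemma 2, by a monotone subsequence |
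| Uniformity in time | Add a second time coordinate, apply a fixed-time theorem, remove the coordinate | Formula (6) |

What is new is this proof, together with the removal of the $p$-variation bound and of the restriction $p<3$.

Several ideas are borrowed. Approximating functionals by polynomials in linear integrals of the path is classical [F, BC]. Time moments are used to separate paths in [CPS] and [CST]. For $2\le p<3$, the statement of Lemma 1 is [CPS, Proposition C.5]. Our proof of it adapts the uniqueness argument in Lyons' extension theorem [L]. No result of [CPS] is used.

## 2. Definitions and statement

Fix $d\ge1$ and $p\ge1$, and put $m=\lfloor p\rfloor$.

**Series.** Let $T$ be the algebra of real formal series $a=\sum_w a^w w$, where $w$ runs over words in the letters $0,1,\dots,d$. The product is concatenation. The letter $0$ stands for time and is called $-1$ in [CPS]. Let $\pi_N$ be truncation to words of length at most $N$, and put $\log_N=\pi_N\log$.

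Let $G^N\subset\pi_NT$ be the free step-$N$ nilpotent group over $\mathbb R^{d+1}$. It carries the Carnot–Carathéodory norm $\|\cdot\|$ and the metric $d_{CC}(g,h)=\|g^{-1}h\|$. We use two textbook facts [FV, Chapter 7; LCL, Chapter 2].

* The *shuffle identity*: if $g\in G^N$ and $|v|+|w|\le N$, then $g^vg^w=\sum_z g^z$. The sum is over the shuffles $z$ of $v$ and $w$, with multiplicity.
* The norm $\|g\|$ is the least length of a path whose iterated integrals up to order $N$ are the coordinates of $g$. Hence
$$|g^w|\le\|g\|^{|w|}\qquad(1\le |w|\le N).\tag{1}$$
In particular, coordinates are continuous on $G^N$ and bounded on bounded sets.

**Paths.** Let $D^p$ be the set of càdlàg paths $X:[0,1]\to G^m$ with $X_0=1$ and finite $p$-variation for $d_{CC}$. These are the weakly geometric càdlàg $p$-rough paths. Write $X_{s,t}=X_s^{-1}X_t$ and $\Delta X_t=X_{t-}^{-1}X_t$. Write $X_{\cdot\wedge t}\in D^p$ for the path stopped at $t$.

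We give $D^p$ the Skorokhod $J_1$ metric
$$\sigma(X,Y)=\inf_\lambda\ \sup_{u\in[0,1]}\max\big\{|\lambda(u)-u|,\ d_{CC}(X_{\lambda(u)},Y_u)\big\},$$
where $\lambda$ runs over the increasing bijections of $[0,1]$.

A path $X\in D^p$ is *time-extended*, written $X\in\widehat D^p$, if
$$X^{w0}_t=\int_0^tX^w_u\,du\qquad(|w|<m,\ 0\le t\le1).\tag{2}$$
The empty word gives $X^0_t=t$. For $p<3$, this is exactly [CPS, Definition 3.3].

**Signature.** The (Marcus) signature of $X\in D^p$ is the unique path $S=S(X):[0,1]\to T$ with $S_0=1$ and $\pi_mS=X$ such that:

* **(S1)** for every $N>m$, the path $\pi_NS$ is càdlàg in $G^N$ and has finite $p$-variation;
* **(S2)** $\Delta S_t=\exp(\log_m\Delta X_t)$ for all $t\in(0,1]$.

This is the definition used in [CPS]. That such a path exists and is unique is the minimal jump extension theorem of Friz and Shekhar [FS], which is needed already to state the result. A *linear functional* on $T$ means a finite linear combination of coordinates $a\mapsto a^w$.

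> **Theorem.** Let $p\ge1$, let $K\subset\widehat D^p$ be compact, and let $F:D^p\to\mathbb R$ be continuous. For every $\varepsilon>0$ there is a linear functional $\ell$ such that
> $$\sup_{t\in[0,1]}\ \sup_{X\in K}\ \big|F(X_{\cdot\wedge t})-\ell(S(X)_t)\big|\le\varepsilon .$$

Theorem 3.13 of [CPS] is the case where $p<3$ and $K$ is bounded in $p$-variation.

## 3. Proof

**Lemma 1.** *Let $X\in\widehat D^p$ and $S=S(X)$. Then $S^{w0}_t=\int_0^tS^w_u\,du$ for every word $w$ and every $t$.*

*Proof.* Define $\partial:T\to T$ by $(\partial a)^w=a^{w0}$. The definition of the product gives
$$\partial(ab)=a\,\partial b+b^{\emptyset}\,\partial a.\tag{3}$$
For $s\le t$, put
$$R_{s,t}=\partial S_{s,t}-\int_s^tS_{s,u}\,du,\qquad R_t=R_{0,t},$$
with the integral taken coordinatewise. We must show that $R_t=0$. From $S_u=S_sS_{s,u}$ and (3) we get
$$R_{s,t}=S_s^{-1}(R_t-R_s).\tag{4}$$

*Each coordinate of $R_t$ is continuous in $t$.* By (2), $R_t$ vanishes on words $v$ with $|v|<m$. By (4), so does $R_{s,t}$. Letting $s\uparrow t$ gives $(\Delta X_t)^{v0}=0$ for these words, that is, $\Delta X_t\in\ker\partial$.

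By (3), $\ker\partial$ is a unital subalgebra. It is also closed under truncation and coordinatewise limits. So it contains $\exp(\log_m\Delta X_t)$, which is $\Delta S_t$ by (S2). Applying (3) to $S_t=S_{t-}\Delta S_t$ gives $\partial S_t=\partial S_{t-}$. Thus the càdlàg path $R_t$ has no jumps.

*Each coordinate of $R_t$ vanishes.* We use induction on the length of the word. Let $|w|=n\ge m$, and suppose that $R^v_t=0$ for all $t$ and all $|v|<n$. Since $S_s^{-1}$ has constant term $1$, equation (4) gives $R^w_t-R^w_s=R^w_{s,t}$.

Put
$$V(t)=t+\|\pi_{n+1}S\|^p_{p\text{-var};[0,t]},$$
which is finite by (S1). For $s\le u\le t$, both $t-s$ and $\|\pi_{n+1}S_{s,u}\|^p$ are at most $\delta:=V(t)-V(s)$. So (1) yields
$$|R^w_t-R^w_s|=|R^w_{s,t}|\le\delta^{(n+1)/p}+\delta^{1+n/p}\le C\,\big(V(t)-V(s)\big)^{\theta},\tag{5}$$
where $\theta=(n+1)/p>1$ and $C=1+V(1)^{1-1/p}$.

Let $r_1,\dots,r_k$ be the increments of $R^w$ along a partition of $[0,t]$. Since $R_0=0$, the bound (5) gives
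$$|R^w_t|\le\max_i|r_i|^{1-1/\theta}\sum_i|r_i|^{1/\theta}\le C^{1/\theta}\,V(1)\,\max_i|r_i|^{1-1/\theta}.$$
The right side tends to $0$ with the mesh, because $R^w$ is uniformly continuous. ∎

**Lemma 2.** *If $K\subset D^p$ is compact, then the set $\{X_{\cdot\wedge t}:X\in K,\ t\in[0,1]\}$ has compact closure in $D^p$.*

*Proof.* It suffices to show that every sequence $X^{(n)}_{\cdot\wedge t_n}$ in this set has a subsequence that converges in $D^p$.

After passing to a subsequence, there are $X\in K$ and time changes $\lambda_n$ such that $\lambda_n\to\mathrm{id}$ and $X^{(n)}\circ\lambda_n\to X$ uniformly. Put $s_n=\lambda_n^{-1}(t_n)$. Since $\lambda_n(u)\wedge t_n=\lambda_n(u\wedge s_n)$, we have
$$\sigma\big(X^{(n)}_{\cdot\wedge t_n},\,X_{\cdot\wedge s_n}\big)\to0 .$$

Pass to a further subsequence along which $s_n$ is either nonincreasing or strictly increasing, with limit $s$.

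* In the first case, $X_{\cdot\wedge s_n}\to X_{\cdot\wedge s}$ uniformly, by right-continuity at $s$.
* In the second case, since $X_{s-}$ exists, $X_{\cdot\wedge s_n}$ converges uniformly to the path equal to $X$ on $[0,s)$ and to $X_{s-}$ on $[s,1]$.

In both cases the limit is càdlàg, starts at $1$, and has $p$-variation at most that of $X$. So it lies in $D^p$. ∎

**Proof of the theorem.** For $|w|\le m$ and integers $k\ge0$, define functions on $D^p$ by
$$e_w(Y)=Y^w_1,\qquad \mu_{w,k}(Y)=\int_0^1u^k\,Y^w_u\,du .$$
Let $\mathcal P$ be the unital algebra that they generate.

*These functions are continuous.* Suppose that $Y^{(n)}\to Y$ in $D^p$. Then $\sup_u d_{CC}(Y^{(n)}_u,Y_{\lambda_n(u)})\to0$ for some time changes $\lambda_n\to\mathrm{id}$. Hence the $Y^{(n)}$ are uniformly bounded. They converge to $Y$ at $u=1$ and at every continuity point of $Y$, and so almost everywhere. Dominated convergence gives the claim.

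*They separate points.* Suppose that they all agree at $Y$ and $Z$. Then $Y^w-Z^w$ is orthogonal in $L^2[0,1]$ to all polynomials, so it vanishes almost everywhere. By right-continuity it vanishes on $[0,1)$. It vanishes at $1$ because $e_w(Y)=e_w(Z)$.

Let $H$ be the compact closure in Lemma 2. By the Stone–Weierstrass theorem, there is $P\in\mathcal P$ with $|F-P|\le\varepsilon$ on $H$.

It remains to write $P(X_{\cdot\wedge t})$ as a linear functional of $S(X)_t$. Let $\mathcal A$ be the space of functions on $[0,1]\times\widehat D^p$ of the form $(t,X)\mapsto\ell(S(X)_t)$. It contains $1$, $t$ and $X^w_t$ for $|w|\le m$. It is closed under products by the shuffle identity, and under integration from $0$ to $t$ by Lemma 1. It therefore contains
$$e_w(X_{\cdot\wedge t})=X^w_t\qquad\text{and}\qquad\mu_{w,k}(X_{\cdot\wedge t})=\int_0^tu^kX^w_u\,du+\frac{1-t^{k+1}}{k+1}\,X^w_t.\tag{6}$$
As $\mathcal A$ is an algebra, it also contains $P(X_{\cdot\wedge t})$. So there is a single $\ell$ with $P(X_{\cdot\wedge t})=\ell(S(X)_t)$ for all $t$ and all $X\in\widehat D^p$. Since $X_{\cdot\wedge t}\in H$ whenever $X\in K$, the theorem follows. ∎

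## 4. Remarks

**1. Weaker continuity.** Only the continuity of $F$ on $H$ was used. If $K$ is bounded in $p$-variation, the proof of Lemma 2 shows that $H$ has the same bound. In that case it suffices that $F$ be continuous on sets of bounded $p$-variation. This is the situation for the solution maps in [CPS, Example 3.16(ii)].

**2. The fixed-time theorem.** Use $K$ in place of $H$ and set $t=1$. The same argument, without Lemma 2, shows that every continuous $F:K\to\mathbb R$ is a uniform limit of functions $X\mapsto\ell(S(X)_1)$. This is [CPS, Proposition 3.6], again without the $p$-variation bound.

**3. The signature need not be continuous on $K$.** Take $1\le p<2$ and $d=2$, and consider the standard example
$$X^{(n)}_t=\Big(t,\ \frac{\cos(2\pi n^3t)-1}{n},\ \frac{\sin(2\pi n^3t)}{n}\Big).$$
These paths converge uniformly to $(t,0,0)$. Together with their limit they form a compact set $K\subset\widehat D^p$, to which the theorem applies. However, the coordinate of $S(X^{(n)})_1$ at the word $12$ equals $\pi n$, so it is unbounded on $K$. Stone–Weierstrass therefore cannot be applied to the algebra of all signature coordinates on this set.
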